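\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{obs}[theorem]{Observation}
\newcommand{\NCz}{\ensuremath{\mathrm{NC}^0}}
\newcommand{\ACz}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\CCz}{\ensuremath{\mathrm{CC}^0}}
\newcommand{\prob}[1]{\ensuremath{\textsc{#1}}}
\newcommand{\REACH}{\prob{Reach}}
\newcommand{\TAUT}{\prob{Taut}}
\newcommand{\TTAUT}{\prob{2Taut}}
\newcommand{\MAJ}{\prob{Maj}}
\newcommand{\Th}{\prob{Th}}
\newcommand{\LEFT}{\prob{Left}}
\newcommand{\ENDS}{\prob{Ends}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Small Depth Proof Systems for Directed Reachability and Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \NCz\ proof system produces exactly the words of a language, with each output
bit reading a constant number of input bits. Krebs, Limaye, Mahajan and
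Sreenivasaiah built one for undirected reachability and left the directed case
open. We prove that directed reachability has an \NCz\ proof system, and that
$\TTAUT$ has one too.

The same authors proved that depth $O(\log\log n)$ suffices for all regular
languages, and conjectured a description of those for which constant depth
suffices. We refute the conjecture. We exhibit a regular language whose optimal
depth is $\Theta(\log\alpha(n))$, where $\alpha$ is the inverse Ackermann
function. We also show that whether a certain explicit family of regular
languages has a member with an \NCz\ proof system is equivalent to the open
question of whether AND is in \CCz.

Finally, we raise the best lower bound on the locality of proof systems for
Majority from $\Omega(\sqrt{\log n})$ to $\Omega(\log n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Following Cook and Reckhow \cite{CR79}, a map onto a language $L$ can be read as
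a proof system: a preimage of $y$ certifies that $y\in L$. Such a map has no way
to reject. It must turn even a faulty proof into some word of $L$. This is easy
if every output bit can inspect the whole proof. It is much harder if an output
bit sees only a few bits, since then almost all outputs are unaware of any given
fault. The largest number of input bits read by one output is the
\emph{locality} of the system, and the systems of constant locality are the
\NCz\ proof systems.

Beyersdorff et al.\ \cite{BDK13} began the study of these systems. They found
\NCz\ proof systems for many languages, including those accepted by strongly
connected automata. They also proved that $\MAJ$ has none, and that
$\prob{Exact-Or}=0^*10^*$ needs depth $\Omega(\log\log n)$.

The work closest to ours is that of Krebs, Limaye, Mahajan and Sreenivasaiah
\cite{KLMS13,KLMS16}, which has two main theorems. One gives an \NCz\ proof
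system for undirected $s$-$t$ connectivity. They asked whether directed
reachability has one as well, motivated by the same question for $\TTAUT$. The
other gives every regular language a proof system of depth $O(\log\log n)$ with
$O(1)$ alternations. By the bound for $\prob{Exact-Or}$, this cannot be lowered
for the class as a whole. The remaining problem is to find which regular
languages need less, and \cite{KLMS13} conjectures an answer for constant depth.

Their method also gives $\MAJ$ a proof system of locality $O(\log^2 n)$. Filmus,
Leigh, Riazanov and Sokolov \cite{FLRS23} later proved a locality lower bound of
$\Omega(\sqrt{\log n})$, improving the $\Omega(\log^* n)$ of \cite{KLMS16}. This
fixes the optimal depth for $\MAJ$ at $\Theta(\log\log n)$. More recently,
Hoyrup \cite{Hoy25} studied the generation of languages under a different
measure, namely which outputs have to share an input.

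\subsection*{Our Results}

Our main result is that \emph{directed reachability has an \NCz\ proof system}
(Theorem~\ref{thm:reach}). It answers the question of \cite{KLMS13} and has the
undirected theorem as an immediate consequence. The undirected construction adds
triangles modulo 2, which loses the direction of edges. We work over the
integers, where the difficulty is to keep the coefficients bounded, and we use
an expander to do so (Theorem~\ref{thm:circ}). The same tool gives an \NCz\
proof system for $\TTAUT$ (Theorem~\ref{thm:2taut}).

For regular languages, we show that the conjectured characterization is false,
even for star-free languages (Theorem~\ref{thm:ends}). We then show that
$O(1)$ and $\Theta(\log\log n)$ are not the only possible depths: there is a
star-free language with optimal locality $\Theta(\alpha(n))$ and optimal depth
$\Theta(\log\alpha(n))$ (Theorem~\ref{thm:ack}). We do not obtain a corrected
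characterization, but we identify an obstacle to finding one. With each finite
group $G$ we associate a regular language that has an \NCz\ proof system exactly
when $G$ has polynomial-length local programs for OR (Theorem~\ref{thm:group}).
Classifying these languages would settle whether AND is in \CCz\
(Corollary~\ref{cor:cc}).

Lastly, we prove that $\MAJ$ needs locality $\Omega(\log n)$
(Theorem~\ref{thm:maj}), a quadratic improvement over \cite{FLRS23}.

\section{Preliminaries}
\label{sec:prelim}

Circuits have fanin 2, logarithms are to base 2, and $[n]=\{1,\dots,n\}$.

\begin{definition}[after \cite{BDK13}]
A proof system for $L\subseteq\Sigma^*$ is a family of maps
$C_n:\{0,1\}^{m(n)}\to\Sigma^n$, one for each $n$ with
$L\cap\Sigma^n\ne\emptyset$, such that every output of $C_n$ is in $L$
(soundness) and every word of $L\cap\Sigma^n$ is an output of $C_n$
(completeness). It has locality $d(n)$ if each output letter of $C_n$ depends on
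at most $d(n)$ input bits.
\end{definition}

Letters are coded by blocks of a fixed number of bits. Depth $D$ implies
locality $O(2^D)$, and constant depth is equivalent to constant locality. We let
a proof contain symbols from any fixed finite set, each decoded from $O(1)$ bits
by a surjection. Our lower bounds hold for non-uniform systems.

Given a constant number of systems, $O(1)$ extra proof bits can choose which one
to run \cite{BDK13}. It therefore suffices to cover $L$ by the ranges of a
constant number of sound systems.

A \emph{selector} on items $1,\dots,r$ consists of proof bits
$q_1,\dots,q_{r-1}$ and constants $q_0=0$, $q_r=1$. Item $j$ is \emph{selected}
if $(q_{j-1},q_j)=(0,1)$, and \emph{faulty} if $(q_{j-1},q_j)=(1,0)$. This is
the device of guessing the states of an automaton, used in \cite{BDK13}. The
following is immediate.

\begin{obs}
\label{obs:sel}
The number of selected items is one more than the number of faulty items.
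Item $1$ is never faulty. Any item can be made the only selected one.
\end{obs}

We need expanders of every size. Write $e(S,\bar S)$ for the number of edges
between a vertex set $S$ and its complement.

\begin{proposition}
\label{prop:exp}
For every $n\ge2$ one can construct, in time polynomial in $n$, a loopless
multigraph $H$ on $[n]$ of maximum degree at most $16$ such that
$3\,e(S,\bar S)\ge\min(|S|,|\bar S|)$ for all $S\subseteq[n]$.
\end{proposition}
\begin{proof}
For every $m$, the Margulis--Gabber--Galil graph is an explicit 8-regular
multigraph on $m^2$ vertices with second eigenvalue at most $5\sqrt2$
\cite{GG81}, \cite[Section~8]{HLW06}. Its edge expansion is thus at least
$(8-5\sqrt2)/2>1/3$. Take $m=\lceil\sqrt n\,\rceil$, so that $n\le m^2\le2n$.
Merge $m^2-n$ disjoint pairs of vertices and delete the loops. Each cut of the
result comes from a cut of the original graph with the same edges and with sides
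at least as large.
\qed\end{proof}

\section{Directed Reachability and $\TTAUT$ in Constant Depth}
\label{sec:reach}

For $n\ge2$, put $s=1$ and $t=n$, and define
\[
\REACH=\left\{A\in\{0,1\}^{n\times n}\ \middle|\
\parbox{0.55\textwidth}{the digraph with adjacency matrix $A$ contains a
directed path from $s$ to $t$}\right\}.
\]

A \emph{flow} on $[n]$ is an antisymmetric integer matrix $\varphi$. Let
$\dv\varphi(u)=\sum_v\varphi(u,v)$, and call $\varphi$ a \emph{circulation} if
this is zero for all $u$. By antisymmetry, for every $R\subseteq[n]$,
\begin{equation}
\label{eq:cut}
\sum_{u\in R,\ v\notin R}\varphi(u,v)=\sum_{u\in R}\dv\varphi(u).
\end{equation}
For $u\neq v$, let $\chi_{u,v}$ be the flow with $1$ at $(u,v)$, $-1$ at $(v,u)$
and zeros elsewhere. For a simple directed path or cycle $W$, let $\chi_W$ be
the sum of $\chi_{u,v}$ over the arcs of $W$. Cycles of length 2 are allowed,
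and have $\chi_W=0$.

\begin{theorem}
\label{thm:reach}
$\REACH$ has an \NCz\ proof system. Its locality is at most $193$, and its
circuits can be constructed in time polynomial in $n$.
\end{theorem}
\begin{proof}
We use a map $\Phi$, defined on vectors $c$ of coefficients from
$\{-3,\dots,3\}$, with the following properties.
\begin{enumerate}
\item $\Phi(c)$ is a circulation for every $c$.
\item Each entry of $\Phi(c)$ depends on at most $64$ coefficients.
\item For every simple directed cycle $W$ there is a $c$ with $\Phi(c)=\chi_W$.
\end{enumerate}
It is constructed in Theorem~\ref{thm:circ} below.

A proof consists of $c$ and a matrix $Z\in\{0,1\}^{n\times n}$. Put
$\varphi=\Phi(c)+\chi_{s,t}$, and output
\[
A[u,v]=1\quad\Longleftrightarrow\quad \varphi(u,v)>0\ \text{ or }\ Z[u,v]=1.
\]
A coefficient takes three bits, so the locality is at most $3\cdot64+1$.

\smallskip\noindent\textbf{Soundness}: Let $R$ be the set of vertices reachable
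from $s$ in $A$. By property~1, $\dv\varphi$ is $1$ at $s$, $-1$ at $t$, and $0$
elsewhere. If $t\notin R$, then (\ref{eq:cut}) gives $u\in R$ and $v\notin R$
with $\varphi(u,v)>0$. Then $(u,v)$ is an arc of $A$ leaving $R$, which is
impossible.

\smallskip\noindent\textbf{Completeness}: Let $A\in\REACH$, and let $\rho$ be a
simple $s$-$t$ path in $A$. Adding the arc $(t,s)$ closes $\rho$ into a simple
cycle, so property~3 gives a $c$ with $\Phi(c)=\chi_\rho+\chi_{t,s}$. Then
$\varphi=\chi_\rho$, which is positive exactly on the arcs of $\rho$. With
$Z=A$, the output is $A$.
\qed\end{proof}

Replacing $A[u,v]$ by $A[u,v]\vee A[v,u]$ gives a proof system for undirected
$s$-$t$ connectivity, which recovers the theorem of \cite{KLMS13}.

It remains to construct $\Phi$. As in \cite{KLMS13}, we look for a spanning
family of short cycles in which each edge appears $O(1)$ times. Over the
integers spanning is not enough, because an output cannot read a coefficient
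that grows with $n$. We write a cycle as a permutation matrix and take prefix
sums along its rows. This leaves a collection of balanced $\{-1,0,1\}$-vectors,
and each of them can be routed through an expander with bounded congestion.

\begin{theorem}
\label{thm:circ}
For every $n\ge2$ there is a linear map $\Phi$, constructible in time polynomial
in $n$, that has properties 1, 2 and 3.
\end{theorem}
\begin{proof}
Let $H$ be the graph of Proposition~\ref{prop:exp}, with its edges oriented
arbitrarily. Let $\one_u$ be the $u$-th unit column vector, and for an edge
$e=(u,u')$ let $\partial e=\one_u-\one_{u'}$. There is a coefficient $c_{e,j}$
for each edge $e$ of $H$ and each $j\in[n-1]$. Define
\[
M(c)=\sum_{e,j}c_{e,j}\;\partial e\;(\one_j-\one_{j+1})^{\mathsf T},
\qquad
\Phi(c)=M(c)-M(c)^{\mathsf T}.
\]

\noindent\textbf{Property 1}: In each summand of $M(c)$, all row sums and column
sums are zero. The same then holds for $M(c)$, so the row sums of $\Phi(c)$ are
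zero.

\smallskip\noindent\textbf{Property 2}: The entry $M(c)[u,v]$ involves $c_{e,j}$
only if $e$ is incident with $u$ and $j\in\{v-1,v\}$. There are at most $32$
such pairs, and likewise for $M(c)[v,u]$.

\smallskip\noindent\textbf{Property 3}: We use a standard routing property of
expanders.

\begin{lemma}
\label{lem:route}
If $b\in\{-1,0,1\}^n$ has coordinate sum $0$, then $b=\sum_e\gamma_e\,\partial e$
for some integers $\gamma_e\in\{-3,\dots,3\}$.
\end{lemma}
\begin{proof}
Let $p$ be the number of coordinates equal to $1$. Join a new source to each $u$
with $b_u=1$, and each $u$ with $b_u=-1$ to a new sink, by arcs of capacity $1$.
Give each edge of $H$ capacity $3$ in both directions. The cut with
$S\subseteq[n]$ on the source side has capacity
$p-\sum_{u\in S}b_u+3\,e(S,\bar S)$. This is at least $p$, because
\[
\sum_{u\in S}b_u=-\sum_{u\notin S}b_u\le\min(|S|,|\bar S|).
\]
So there is an integral flow of value $p$, and it saturates all arcs at the
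source and the sink. Let $\gamma_e$ be its net value along $e$.
\qed\end{proof}

Given a cycle $W$, let $\sigma$ be the permutation that sends each vertex of $W$
to its successor and fixes all other vertices. Let $P$ be its matrix, so
$P[u,\sigma(u)]=1$. For $0\le j\le n$, let $b^{(j)}$ be the sum of the first $j$
columns of $P-I$. Thus $b^{(j)}$ is the characteristic vector of
$\sigma^{-1}([j])$ minus that of $[j]$. Its entries lie in $\{-1,0,1\}$ and add
up to $0$, and $b^{(0)}=b^{(n)}=0$.

For each $j\in[n-1]$, use Lemma~\ref{lem:route} to choose the $c_{e,j}$ so that
$\sum_e c_{e,j}\,\partial e=b^{(j)}$. Column $v$ of $M(c)$ is then
$b^{(v)}-b^{(v-1)}$, which is column $v$ of $P-I$. Hence $M(c)=P-I$ and
$\Phi(c)=P-P^{\mathsf T}=\chi_W$.
\qed\end{proof}

We now turn to $\TTAUT$, the set of tautologies in 2-DNF. A formula on
$x_1,\dots,x_n$ is encoded by one bit for each possible term, a term being a set
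of one or two literals. The link between this problem and $\REACH$ is due to
\cite{KLMS13,KLMS16}. We give a direct proof from Theorem~\ref{thm:circ}.

\begin{theorem}
\label{thm:2taut}
$\TTAUT$ has an \NCz\ proof system.
\end{theorem}
\begin{proof}
Take the $2n$ literals as vertices, and associate with the arc $(u,v)$ the term
$\{u,\neg v\}$. Each term is associated with at most two arcs. The arcs whose
terms occur in a formula $F$ form the implication graph of $\neg F$. By
\cite{APT79}, $F$ is a tautology if and only if, for some $i$, this graph has
paths from $x_i$ to $\neg x_i$ and back.

A proof consists of a formula $Z$, coefficient vectors $c^+$ and $c^-$, and bits
$q_1,\dots,q_{n-1}$. Put $q_0=0$, $q_n=1$ and $b_i=q_{i-1}\oplus q_i$. Then $b$
ranges over the 0-1 vectors of odd weight. Let
\[
\varphi^{\pm}=\Phi(c^{\pm})\pm\sum_{i=1}^n b_i\,\chi_{x_i,\neg x_i}.
\]
Output the terms of $Z$ together with the terms of all arcs on which
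$\varphi^+$ or $\varphi^-$ is positive. The locality is constant.

\smallskip\noindent\textbf{Soundness}: Fix a truth assignment, and let $R$ be
its set of true literals. By (\ref{eq:cut}), the net flow of $\varphi^+$ out of
$R$ has the form $\sum_i\pm b_i$, and that of $\varphi^-$ is its negative. These
numbers are odd, so one of them is positive. Hence one of the two flows is
positive on an arc $(u,v)$ with $u$ true and $v$ false. The term
$\{u,\neg v\}$ is in the output and is satisfied.

\smallskip\noindent\textbf{Completeness}: Given a tautology $F$, choose $i$ and
simple paths $\rho^+$ from $x_i$ to $\neg x_i$ and $\rho^-$ from $\neg x_i$ to
$x_i$ in its graph. Take $b=\one_i$. As in Theorem~\ref{thm:reach}, we can choose
$c^\pm$ so that $\varphi^\pm=\chi_{\rho^\pm}$. With $Z=F$, the output is $F$.
\qed\end{proof}

\section{Regular Languages Below Depth $\log\log n$}
\label{sec:regular}

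Call a language \emph{decomposable} if it is a finite union of languages
$uL'v$, where $u,v$ are words and $L'$ is accepted by a strongly connected
nondeterministic automaton. Decomposable languages have \NCz\ proof systems
\cite{BDK13}. The conjecture of \cite{KLMS13} is that no other regular language
has one.

Let $\Sigma=\{0,1,a\}$, and consider the star-free languages
\[
\LEFT=\Sigma^*\setminus 0^*1\Sigma^*1\Sigma^*,
\qquad
\ENDS=\Sigma^*\setminus 0^*1\Sigma^*10^*.
\]
Let $K=0^*a\Sigma^*$ be the set of words whose first non-zero letter is $a$, and
let $K^R$ be its reversal. Then
\[
\LEFT=K\cup\{y: y\text{ has at most one }1\},
\qquad
\ENDS=K\cup K^R\cup0^*\cup0^*10^*.
\]
In both languages, the letter $a$ excuses extra 1s if it is placed suitably.

The language $K$ has an \NCz\ proof system. Take a selector on the $n$ positions
and a word $z\in\Sigma^n$. At position $i$, output $a$ if $i$ is selected, $z_i$
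if $q_{i-1}=q_i=1$, and $0$ otherwise. Reversing the output gives a system for
$K^R$.

Our counterexample reports the faults of one half of a word in the other half.
This idea is used in \cite{KLMS13} for a non-regular language, in the proof of
non-closure under quotients.

\begin{theorem}
\label{thm:ends}
$\ENDS$ has an \NCz\ proof system but is not decomposable. The same holds for
its image under an injective coding $\Sigma\to\{0,1\}^2$.
\end{theorem}
\begin{proof}
The parts $K$, $K^R$ and $0^*$ have \NCz\ proof systems, so we only need to
cover $0^*10^*$ by sound systems. Let $h=\lceil n/2\rceil$, and take a selector
on the first $h$ positions. Output $1$ at the selected positions. For
$2\le j\le h$, output $a$ at position $h+j-1\le n$ if $j$ is faulty. Output $0$
everywhere else.

With no faulty item, we obtain exactly the words of $0^*10^*$ whose $1$ is among
the first $h$ positions. With a faulty item, the output is in $K^R$. So this
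system is sound, and together with its mirror image it covers $0^*10^*$.

Suppose $\ENDS$ is decomposable, and let $N$ exceed the lengths of all the words
$u,v$ in the decomposition. Write $0^N10^N=uwv$, where $uL'v$ is one of the parts
and $w\in L'$. By strong connectivity, some word $z$ leads from the last state
of an accepting run on $w$ back to its first state. Hence $uw\,z\,wv\in\ENDS$.
But $uw$ begins with $0^N1$ and $wv$ ends with $10^N$, so this word is in
$0^*1\Sigma^*10^*$, a contradiction.

For the coded language, apply the same argument to the code of $0^N10^N$. The
word $uwzwv$ must again be a code word, and it decodes to a word of
$0^*1\Sigma^*10^*$.
\qed\end{proof}

In $\LEFT$, faults can be reported on one side only. This raises the locality,
but by remarkably little. Write $f^{(m)}$ for the $m$-fold iterate of $f$, and
define
\[
f_1(m)=2m,\qquad f_{h+1}(m)=f_h^{(m)}(m),\qquad
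\alpha(n)=\min\{k\ge1: f_k(2)\ge n\}.
\]
This $\alpha$ is a standard form of the inverse Ackermann function. For
$m\ge2$, the value $f_h(m)$ is increasing in both $h$ and $m$. Also
$f_2(m)=m2^m$ and $f_h(2)\ge2^{h+1}$.

Our upper bound uses a recursion of the kind Chandra, Fortune and Lipton
\cite{CFL85} used for prefix computation. The counting step in the lower bound
is in the spirit of Ketonen and Solovay \cite{KS81}.

\begin{theorem}
\label{thm:ack}
The optimal locality of a proof system for $\LEFT$ is $\Theta(\alpha(n))$. The
optimal depth is $\Theta(\log\alpha(n))$, and it is attained with $O(1)$
alternations.
\end{theorem}
\begin{proof}
\textbf{Upper bound}: The parts $K$, $\{0,a\}^*$, $1\{0,a\}^*$ and
$\{0,a\}1\{0,a\}^*$ have \NCz\ proof systems. It remains to cover the words with
a single 1, at a position greater than 2.

Let $k=\alpha(n)$. We build a tree of integer intervals whose root is
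$(2,f_k(2)]$, at height $k$. A node of height $h\ge1$ has the form $(m,f_h(m)]$
and has $m$ children. For $h=1$, these are the positions $m+1,\dots,2m$. For
$h>1$, they are the intervals $(m_{j-1},m_j]$ for $j\in[m]$, where $m_0=m$ and
$m_j=f_{h-1}(m_{j-1})$.

The proof contains a selector on the children of each node, and a word
$z\in\{0,a\}^n$. A leaf is \emph{chosen} if every node on its path from the root
selects the next one. If child $j$ of the node $(m,f_h(m)]$ is faulty, the fault
is \emph{reported} at position $m-\lfloor(j-1)/2\rfloor$. This position lies in
$(m/2,m]$. For $i\in[n]$, output
\[
y_i=\begin{cases}
a&\text{if some fault is reported at }i,\\
1&\text{if no fault is reported at $i$ and $i$ is a chosen leaf},\\
z_i&\text{otherwise.}
\end{cases}
\]

With fault-free selectors, any one leaf can be made the only chosen leaf. This
gives all the required words. For soundness, suppose the output has two 1s, and
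let $i<i'$ be the first two. Their lowest common ancestor $(m,f_h(m)]$ has two
selected children, so it has a faulty child by Observation~\ref{obs:sel}. The
fault is reported at a position at most $m<i$. Thus the output is in $K$.

Deciding whether $i$ is chosen takes two bits at each height. The left endpoints
of successive nodes of one height at least double, so at most one of these
endpoints $m$ has $i\in(m/2,m]$. The corresponding node reports at most two
faults at $i$, which takes four bits. The locality is therefore at most $6k+1$.
Each output bit is a fixed Boolean combination of a bit of $z$, an AND of $O(k)$
literals, and a 2-DNF with $O(k)$ terms. This gives depth $O(\log k)$ with
$O(1)$ alternations.

\smallskip\noindent\textbf{Lower bound}: Consider a system of locality $d\ge1$
at length $n$. Let $D_i$ be the set of inputs read by position $i$, and let
$U_i=D_1\cup\dots\cup D_i$, so that $|U_i|\le di$. Fix a proof $\pi_i$ of
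$0^{i-1}10^{n-i}$ for each $i$.

For $i<j$, the proofs $\pi_i$ and $\pi_j$ differ somewhere on $U_i\cap D_j$.
Otherwise some proof agrees with $\pi_i$ on $U_i$ and with $\pi_j$ on $D_j$. Its
output begins with $0^{i-1}1$ and has another 1 at position $j$, so it is not in
$\LEFT$.

We use this to arrange $[n]$ into a rooted tree. The construction is recursive.
It takes a non-empty set $X\subseteq[n]$ and a set $Y\subseteq\bigcap_{j\in X}D_j$
on which all the $\pi_j$ with $j\in X$ agree. Initially $X=[n]$ and
$Y=\emptyset$. Make $i=\min X$ the root. For each other $j\in X$, pick an input
$\xi(j)\in U_i\cap D_j$ on which $\pi_j$ differs from $\pi_i$. Then
$\xi(j)\notin Y$. Group these $j$ by the value of $\xi(j)$. The proofs in the
group with value $\xi$ agree on $\xi$, since inputs are bits. Recurse on each
group with $Y\cup\{\xi\}$, and attach the resulting trees below $i$.

The depth of a node equals the size of its set $Y$, so it is at most $d$. Node
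$i$ has at most $di$ children, all greater than $i$. Put $g_r=f_{2r+1}$ and
$m^*=\max(d,4)$.

\smallskip\noindent\emph{Claim.} Let $0\le r\le d$ and $m\ge m^*$. If the
interval $[m,g_r(m))$ is contained in $[n]$, then it contains a node of depth at
most $d-r$.

\smallskip
The case $r=0$ is clear. Assume the claim for some $r<d$, and suppose that
$J=[m,g_{r+1}(m))\subseteq[n]$ contains only nodes of depth at least $d-r$.
Since $m\ge4$, we have $m^3\le f_2(m)$, and so
\[
g_r^{(m^3)}(m)\le f_{2r+2}(m^3)\le f_{2r+2}(f_{2r+2}(m))\le g_{r+1}(m).
\]
Hence $J$ contains $m^3$ disjoint intervals of the form $[m',g_r(m'))$ with
$m'\ge m$. By induction, each contains a node of depth exactly $d-r\ge1$. The
parent of such a node is smaller and has depth $d-r-1$, so it is less than $m$.
But the nodes less than $m$ have at most $dm(m-1)/2<m^3$ children in total. This
contradiction proves the claim.

The only node of depth $0$ is $1$. The case $r=d$ of the claim therefore gives
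\[
n<f_{2d+1}(m^*)\le f_{2d+1}(f_{2d+1}(2))=f_{2d+2}(2).
\]
Thus $d\ge\alpha(n)/2-1$, and the depth is $\Omega(\log\alpha(n))$.
\qed\end{proof}

Note that $\ENDS$ is the union of $\LEFT$ and its reversal, neither of which has
an \NCz\ proof system.

Faults can also be reported through a product in a group. For a non-trivial
finite group $G$, define a regular language over the alphabet $\{0,1\}\times G$
by
\[
L_G=\Bigl\{(x_1,g_1)\cdots(x_n,g_n)\ \Bigm|\ \textstyle\sum_i x_i\le1
\ \text{ or }\ g_1\cdots g_n\ne1\Bigr\}.
\]
A \emph{$c$-local program} of length $\ell$ over $G$ is a sequence of maps
$p_1,\dots,p_\ell:\{0,1\}^k\to G$, each depending on at most $c$ bits. It
\emph{computes OR} if $p_1(z)\cdots p_\ell(z)=1$ holds exactly for $z=0^k$.

\begin{theorem}
\label{thm:group}
The following are equivalent.
\begin{enumerate}
\item $L_G$ has an \NCz\ proof system.
\item There is a constant $c$ such that, for every $k\ge2$, some $c$-local
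program over $G$ of length at most $k^c$ computes OR on $k$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{2 implies 1}: The words with $g_1\cdots g_n\neq1$ are produced by taking
$x$ arbitrary and $g_i=h_{i-1}^{-1}h_i$. Here $h_0=1$, and the proof supplies
$h_1,\dots,h_{n-1}\in G$ and $h_n\in G\setminus\{1\}$.

For the other words, let $r=\lceil n^{1/(2c)}\rceil$ and name the positions by
distinct tuples in $[r]^{2c}$. The proof contains one selector on $[r]$ for each
of the $2c$ coordinates, and one further bit $b$. Put $x_i=1$ if $b=1$ and all
coordinates of position $i$ are selected.

Let $z$ be the vector of $k=2cr$ bits that records which items are faulty. Since
$k^c=O(\sqrt n)$, for large $n$ there is a $c$-local program $p_1,\dots,p_n$
computing OR on $z$, obtained by padding with identity factors. Put
\[
g_i=h_{i-1}^{-1}\,p_i(z)\,h_i,
\]
where now $h_0=h_n=1$ and the proof supplies $h_1,\dots,h_{n-1}\in G$. The
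locality is constant, and $g_1\cdots g_n=p_1(z)\cdots p_n(z)$.

If $z\ne0^k$, this product is not $1$. If $z=0^k$, at most one $x_i$ is $1$. So
the system is sound. With $z=0^k$ we can produce every $x$ of weight at most 1.
We can also produce every sequence $g_1,\dots,g_n$ with product $1$, by setting
$h_i=(p_1(z)\cdots p_i(z))^{-1}g_1\cdots g_i$.

\smallskip\noindent\textbf{1 implies 2}: We use the sunflower lemma \cite{ER60},
a tool applied to local samplers in \cite{FLRS23}. It states that among more
than $\ell!\,(p-1)^\ell$ distinct sets of size $\ell$, there are $p$ whose
pairwise intersections are all equal.

Let the locality be $d$. Given $k$, put $p=2^d(k+1)$ and $n=(d+1)!\,p^{d+1}$.
Let $\pi_i$ be a proof of the length-$n$ word whose only non-zero $x$-component
is $x_i$ and whose group components are all $1$. Let $D_i$ be the set of inputs
read by position $i$, padded to size $d+1$ with dummy inputs private to $i$.

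Some $p$ of the sets $D_i$ form a sunflower. Its kernel $Y$ contains no dummy
input, so $|Y|\le d$. Among these $p$ indices there are $i_0,\dots,i_k$ whose
proofs agree on $Y$. For $z\in\{0,1\}^k$, form $\pi(z)$ from $\pi_{i_0}$ by
copying $\pi_{i_j}$ onto $D_{i_j}\setminus Y$ for each $j$ with $z_j=1$. These
sets are disjoint from each other and from $D_{i_0}$. So each bit of $\pi(z)$
depends on at most one bit of $z$, and the group components of the output form a
$d$-local program in $z$ of length $n=O(k^{d+1})$.

For $z=0^k$ the product is $1$. If some $z_j=1$, the output has
$x_{i_0}=x_{i_j}=1$, so by soundness the product is not $1$.
\qed\end{proof}

Recall that \CCz\ is the class of functions computed by polynomial-size,
constant-depth circuits of $\mathrm{MOD}_m$ gates, for some fixed $m$. Whether it
contains AND is a long-standing open problem; see \cite{KS26} for a recent
account.

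\begin{corollary}
\label{cor:cc}
If $G$ is not solvable, then $L_G$ has an \NCz\ proof system. There is a
solvable $G$ for which $L_G$ has an \NCz\ proof system if and only if AND is in
non-uniform \CCz.
\end{corollary}
\begin{proof}
By Barrington's theorem \cite{Bar89}, every non-solvable group has 1-local
programs of polynomial length that compute OR. This gives the first statement.

For the second, we use the following characterization \cite{BST90,Str94}. A
function is in \CCz\ if and only if it is recognized by polynomial-length
1-local programs over a fixed solvable group, where acceptance means that the
product lies in a given subset of the group. In particular, products in a fixed
solvable group can be evaluated in \CCz. The factors of a $c$-local program are
computed by constant-size circuits. So condition~2 of Theorem~\ref{thm:group}
for a solvable $G$ puts OR, and hence AND, in \CCz.

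Conversely, suppose AND is in \CCz, and take a program of this kind that
recognizes OR. Its value $g$ on $0^k$ differs from its value on every other
input. Appending the constant factor $g^{-1}$ gives condition~2.
\qed\end{proof}

\section{Pushing the Lower Bound for Majority}
\label{sec:maj}

Let $\Th^n_t$ be the set of $n$-bit words with at least $t$ ones. We follow the
strategy of Filmus et al.\ \cite{FLRS23}, who separate the inputs that affect
few outputs from the rest and then count input-output pairs. Our gain comes from
charging each input according to the square of the number of outputs it affects,
truncated at each scale. The charges over all scales then form two geometric
series.

\begin{theorem}
\label{thm:maj}
If $n/2\le t\le2n/3$, then every proof system for $\Th^n_t$ has locality at
least $\lfloor\log(n/20)\rfloor/400$. In particular, $\MAJ$ needs locality
$\Omega(\log n)$.
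\end{theorem}
\begin{proof}
Let $C$ have locality $d$, and let $w(\xi)$ be the number of outputs that read
the input $\xi$. Then $\sum_\xi w(\xi)\le dn$. We show that for every $s$ with
$2\le s\le n/20$,
\begin{equation}
\label{eq:scale}
\sum_\xi\min\Bigl(s,\frac{w(\xi)^2}{s}\Bigr)\ \ge\ \frac n{100}.
\end{equation}
To deduce the theorem, sum (\ref{eq:scale}) over the $\lfloor\log(n/20)\rfloor$
powers of two in this range. An input $\xi$ contributes at most $2w(\xi)$ over
the values $s<w(\xi)$, and at most $2w(\xi)$ over the values $s\ge w(\xi)$. So
the total is at most $4dn$, as required.

Fix $s$. Call $\xi$ \emph{light} if $w(\xi)\le s$, and \emph{heavy} otherwise.
If $\sum_{\xi\text{ light}}w(\xi)^2\ge ns/2$, then (\ref{eq:scale}) holds, so
assume the opposite. Let $N(i)$ consist of $i$ and all outputs that share a
light input with $i$. Then
\[
\sum_i|N(i)|\le n+\sum_{\xi\text{ light}}w(\xi)^2\le ns.
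\]
Hence $W=\{i:|N(i)|\le10s\}$ has size at least $9n/10$. Put
$k=\lfloor n/(20s)\rfloor$, so that $k\ge n/(40s)$. For an assignment $\beta$ to
the heavy inputs, let $F(\beta)$ be the set of outputs that equal $1$ on every
proof extending $\beta$.

We claim that every $k$-subset $I$ of $W$ lies in some $F(\beta)$ of size at
most $t$. The set $N(I)=\bigcup_{i\in I}N(i)$ has size at most $n/2\le t$.
Choose a word $y$ of weight exactly $t$ that is $1$ on $N(I)$. Let $\pi$ be a
proof of $y$, and let $\beta$ be its restriction to the heavy inputs. Clearly
$|F(\beta)|\le t$.

Now let $\pi'$ be any proof extending $\beta$. Form $\pi''$ from $\pi$ by
copying from $\pi'$ the light inputs read by outputs in $I$. The word $C(\pi'')$
can differ from $y$ only on $N(I)$, where $y$ is $1$. Any difference would bring
the weight below $t$, so $C(\pi'')=y$. Since $C(\pi')$ and $C(\pi'')$ agree on
$I$, the word $C(\pi')$ is $1$ on $I$. Thus $I\subseteq F(\beta)$, proving the
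claim.

If there are $h$ heavy inputs, the claim gives $2^h\binom tk\ge\binom{|W|}k$.
Therefore
\[
2^h\ge(|W|/t)^k\ge1.35^k\ge2^{0.4k},
\]
and $h\ge n/(100s)$. Each heavy input contributes $s$ to (\ref{eq:scale}), which
completes the proof.
\qed\end{proof}

The reductions from $\MAJ$ in \cite[Section~5]{KLMS13} change locality by at
most one. So the $\Omega(\log n)$ bound also holds for exact majority, for pairs
of strings of equal weight, and for Graph Isomorphism with self-loops allowed.

The undirected construction of \cite{KLMS13} passes through an \NCz\ proof
system for the edge-disjoint unions of cycles. That intermediate step has no
directed analogue.

\begin{corollary}
Every proof system for the $n$-vertex digraphs that are arc-disjoint unions of
directed cycles has locality $\Omega(\log n)$.
\end{corollary}
\begin{proof}
Let $x,y\in\{0,1\}^{n-1}$ record the arcs from vertex 1 to the other vertices,
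and from them to vertex 1. In such a digraph, $x$ and $y$ have equal weight.
Every pair of equal weight occurs. Indeed, a vertex marked in both lies on a
2-cycle, and the vertices marked only in $x$ can be matched with those marked
only in $y$ to form 3-cycles. Output $x$ and the complement of $y$, and OR each
bit with a fresh proof bit. This is a proof system for $\Th^{2n-2}_{n-1}$ with
locality larger by at most one, and Theorem~\ref{thm:maj} applies.
\qed\end{proof}

\section{Discussion}
\label{sec:discussion}

With $\REACH$ and $\TTAUT$ settled, the question for $\TAUT$ remains open. It is
also natural to ask whether bounded integer flows give \NCz\ proof systems for
connected or strongly connected graphs. There, the obvious certifying flows have
values as large as $n$.

We do not know whether it is decidable that a regular language has an \NCz\
proof system. Corollary~\ref{cor:cc} does not rule this out, but it shows that
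determining the answer for all the languages $L_G$ would resolve an open problem
in circuit complexity. Star-free languages may be more approachable. Which
depths occur among them, besides $\Theta(1)$, $\Theta(\log\alpha(n))$ and
$\Theta(\log\log n)$?

The optimal locality for $\MAJ$ now lies between $\Omega(\log n)$ and
$O(\log^2n)$. Can expanders be used to lower the upper bound?

\end{document}
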